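\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A short proof of unconditional uniqueness for NLS in $\dot H^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Han and Fang on unconditional
uniqueness for $i\partial_tu+\Delta u+c|u|^\alpha u=0$ in
$\dot H^s(\R^n)$, $0<s<1$, in both the subcritical and the critical
cases, and for a larger range of exponents. The proof takes place in
Lebesgue spaces. It uses the dispersive estimate, the classical
Strichartz estimate, and an identity for Duhamel integrals over short
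time intervals. No fractional calculus and no non-admissible Strichartz
estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
\left\{\begin{array}{l}
 i\partial_tu+\Delta u+c|u|^\alpha u=0,\qquad (t,x)\in[0,T]\times\R^n,\\
 u(0)=\varphi\in\dot H^s(\R^n),
\end{array}\right.
\end{equation}
with $n\ge2$, $c\in\C$, $\alpha>0$ and $0\le s<1$. The local theory
\cite{CW,Kato} produces solutions which are unique among those having a
finite Strichartz norm. Uniqueness is called unconditional if it holds
without such a requirement. Two upper bounds on the power are natural in
this question. Scaling gives $\alpha\le\frac4{n-2s}$, and local
integrability of the nonlinearity gives $\alpha\le\frac{n+2s}{n-2s}$.

Kato \cite{Kato} proved uniqueness in $C([0,T];H^s)$ for
$\alpha<\frac{2+2s}{n-2s}$. Larger powers were reached by Furioli and
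Terraneo \cite{FT}, with Besov spaces of negative order, and by Rogers
\cite{Rogers}, with Strichartz estimates for non-admissible pairs (see
\cite{Foschi,Vilela}). Win and Tsutsumi \cite{WT} obtained further
cases, among them critical ones for $n=3,4,5$. Han and Fang \cite{HF}
combined the two techniques with fractional product and chain rules. For
$0<s<1$, their Theorems 1.1, 1.2 and 1.5 (in the numbering of the arXiv
version) give uniqueness in $L^\infty(0,T;\dot H^s)$ in the following
three cases.
\begin{description}
\item[Case a] $n=3,4,5$ and
\[
\max\Big\{1,\frac{2s}{n-2s}\Big\}\le\alpha<
\min\Big\{\frac4{n-2s},\frac{n+2s}{n-2s},
\frac{4s+4-\frac n{n-1}}{n-2s}\Big\}.
\]
\item[Case b] $n\ge3$ and
\[
\frac{2s}{n-2s}<\alpha<
\min\Big\{1,\frac4{n-2s},\frac{2s+4-\frac n{n-1}}{n-4s}\Big\},
\]
where the last entry is omitted if $n\le4s$.
\item[Case c] $\alpha=\frac{n+2s}{n-2s}$, and either $n=2$, or $n=3$ and
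$\frac14<s<\frac12$.
\end{description}
Their Theorem 1.6 gives uniqueness in $C([0,T];\dot H^s)$ in a fourth
case.
\begin{description}
\item[Case d] $\alpha=\frac4{n-2s}$, with $s>\frac12$ if $n=3$, with
$s>\frac13$ if $n=4$, and with $s>s_0(n)$ if $n\ge5$, where $s_0(n)$ is
an explicit positive number.
\end{description}
Critical equations in high dimensions were also studied by Lu and Xu
\cite{LX}; we make no comparison with their range. Recently Luo and
Zheng \cite{LZ} settled the cubic equation in $\dot H^{1/2}(\R^3)$, with
$c=\pm1$, by a Born iteration in $\dot B^{-1}_{\infty,\infty}$.

The aim of this paper is a simpler proof of all four theorems of
\cite{HF}. We begin with the powers below the scaling exponent.

\begin{thm}\label{sub}
Let $n\ge2$, $0\le s<1$, $0<\alpha<\frac4{n-2s}$ and
\begin{equation}\label{range}
\frac{2s}{n-2s}\le\alpha\le\frac{n+2s}{n-2s}.
\end{equation}
For every $\varphi\in\dot H^s$ and $T>0$, problem \eqref{NLS} has at
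most one solution in $L^\infty(0,T;\dot H^s)$.
\end{thm}

\begin{rem}
Theorem \ref{sub} contains Cases a, b and c; note that $n+2s<4$ in Case
c. It removes the two upper bounds involving $\frac n{n-1}$ and the
condition $s>\frac14$, and it allows $s=0$. These extensions were left
open in \cite[Remarks 1.3 and 1.7]{HF}.
\end{rem}

Here is the idea of the proof. The difference $w$ of two solutions
satisfies $|i\partial_tw+\Delta w|\le(M+a^2)|w|$, where $M$ is a
constant and $a$ is small in $L^\infty_tL^n_x$. For $n\ge3$, the
endpoint Strichartz estimate gives $w=0$ as soon as $aw\in L^2_{t,x}$.
So the only difficulty is to show that this one norm is finite. The
forcing term is too singular for the classical Strichartz estimates.
However, we also know that its Duhamel integral belongs to $L^2$ at the
final time. The identity \eqref{identity} below turns this information
into an $L^2_{t,x}$ bound for the Duhamel integral over $[t-\tau,t]$.
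The rest of the integral is controlled by the dispersive estimate. Taking
$\tau=\lambda^{-2}$, we bound $\min\{a,\lambda\}w$ in $L^2_{t,x}$
uniformly in $\lambda$. The nonlinearity enters only through a pointwise
inequality, so the cases $\alpha<1$ and $\alpha\ge1$ need not be
separated.

Several ingredients have a history. The final absorption argument is
Kato's \cite{Kato}; for its critical form see
\cite[Section 4.2]{Caz} and \cite{WT}. That the difference of two
solutions is better behaved than either of them is a main theme of
\cite{HF}. Identity \eqref{identity} is a relative of the double Duhamel
argument of \cite{CKSTT,Tao}. An analogous gain for the Helmholtz
equation, for data whose Fourier transform vanishes on the sphere, is
due to Goldberg \cite{Goldberg}. Dyadic decomposition in the time
separation is used in \cite{KT,Foschi}, and truncation in the presence
of a small critical potential is familiar from the elliptic argument of
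Brezis and Kato \cite{BK}.

The same proof applies at the scaling exponent.

\begin{thm}\label{crit}
Let $\alpha=\frac4{n-2s}$, where either $n=3$ and $\frac12<s<1$, or
$n\ge4$ and $0<s<1$. For every $\varphi\in\dot H^s$ and $T>0$, problem
\eqref{NLS} has at most one solution in $C([0,T];\dot H^s)$.
\end{thm}

\begin{rem}
Theorem \ref{crit} contains Case d, and its exponents satisfy
\eqref{range}. Of the critical cases listed as open in
\cite[Remark 1.7]{HF}, two are not treated here: $n=3$, $s=\frac12$, for
which see \cite{LZ}, and $n\ge4$, $s=0$.
\end{rem}

\noindent\emph{\textbf{Notation.}}
We write $L^qL^r=L^q(0,T;L^r(\R^n))$, and $r'$ is the exponent conjugate
to $r$. For $n\ge3$ we put $2^*=\frac{2n}{n-2}$ and
$2_*=\frac{2n}{n+2}$. For $0\le\theta\le\frac n2$ we define
$\rho_\theta\in[1,2]$ by
\[
\frac1{\rho_\theta}=\frac12+\frac\theta n .
\]
As usual, $\dot H^s$ is regarded as a subspace of $L^{2n/(n-2s)}$. The
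Duhamel operator is
\[
DG(t)=\int_0^te^{i(t-t')\Delta}G(t')\,dt'.
\]
If $1\le\rho\le2$, then $L^\rho\subset H^{-n}$, so that $D$ maps
$L^1L^\rho$ into $C([0,T];H^{-n})$.

Section 2 contains the linear estimates and a uniqueness lemma for
linear inequalities. Theorems \ref{sub} and \ref{crit} are deduced from
them in Sections 3 and 4.

\section{Preliminaries}

Uniqueness can be proved on consecutive time intervals, so we assume
from now on that $T\le1$. We quote two standard estimates. The first is
the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}g\|_{L^{\rho'}}\le|t|^{-n(\frac1\rho-\frac12)}
\|g\|_{L^\rho},\qquad 1\le\rho\le2 .
\end{equation}
The second is the Strichartz estimate of Keel and Tao \cite{KT}. If
$n\ge3$, $G_0\in L^1L^2$ and $G_1\in L^2L^{2_*}$, then $y=D(G_0+G_1)$
belongs to $C([0,T];L^2)$ and
\begin{equation}\label{str}
\sup_{0\le t\le T}\|y(t)\|_{L^2}+\|y\|_{L^2L^{2^*}}
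\le C_n\big(\|G_0\|_{L^1L^2}+\|G_1\|_{L^2L^{2_*}}\big).
\end{equation}

Given $z=DG$ and $\tau>0$, we extend $G$ by zero outside $(0,T)$ and set
\[
z_\tau(t)=\int_{t-\tau}^te^{i(t-t')\Delta}G(t')\,dt'.
\]
Thus $z_\tau=z$ on $[0,T]$ when $\tau\ge1$. The following lemma is the
key step.

\begin{lem}\label{short}
Let $1<\theta<2$ and $1\le\rho\le2$ satisfy
$n(\frac1\rho-\frac12)\le\theta$. Let $G\in L^2L^\rho$ and $z=DG$, and
suppose that $z(T)\in L^2$. Then for every $\tau>0$,
\begin{align}
\|z_\tau\|_{L^2L^2}&\lesssim\tau^{\frac12}\|z(T)\|_{L^2}
+\tau^{1-\frac\theta2}\|G\|_{L^2L^\rho},\label{near}\\
\|z-z_\tau\|_{L^2L^{\rho'}}&\lesssim\tau^{1-\theta}\|G\|_{L^2L^\rho},
\label{far}
\end{align}
with constants depending only on $\theta$.
\end{lem}

\begin{proof}
For $|t|\le1$, estimate \eqref{disp} holds with the factor
$|t|^{-\theta}$. Hence, for $0\le t\le T$,
\[
\|(z-z_\tau)(t)\|_{L^{\rho'}}\le\int_\tau^\infty
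h^{-\theta}\|G(t-h)\|_{L^\rho}\,dh,
\]
and \eqref{far} follows from Young's inequality.

To prove \eqref{near} we may assume that $G\in L^2L^2$. Indeed,
replacing $G$ by $e^{\delta\Delta}G\in L^2L^2$, $\delta>0$, does not
increase the right-hand side, and the left-hand side is recovered as
$\delta\downarrow0$ by Plancherel's theorem and monotone convergence.
The function
\[
k(t_1,t_2)=\big\langle e^{-it_1\Delta}G(t_1),
e^{-it_2\Delta}G(t_2)\big\rangle_{L^2}
\]
is then integrable on $\R^2$, and by unitarity
\[
\|z_\tau(t)\|_{L^2}^2=\iint_{[t-\tau,t]^2}k,\qquad
\|z(T)\|_{L^2}^2=\iint_{\R^2}k .
\]
The set of $t\in\R$ for which $[t-\tau,t]$ contains both $t_1$ and $t_2$
has measure $\tau-\min\{\tau,|t_1-t_2|\}$. So Fubini's theorem gives
\begin{equation}\label{identity}
\int_\R\|z_\tau(t)\|_{L^2}^2\,dt=\tau\|z(T)\|_{L^2}^2
-\iint_{\R^2}\min\{\tau,|t_1-t_2|\}\,k(t_1,t_2)\,dt_1dt_2 .
\end{equation}
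By \eqref{disp},
$|k(t_1,t_2)|\le|t_1-t_2|^{-\theta}\|G(t_1)\|_{L^\rho}
\|G(t_2)\|_{L^\rho}$. Since $1<\theta<2$,
\[
\int_\R\min\{\tau,|h|\}\,|h|^{-\theta}\,dh=C_\theta\tau^{2-\theta}
\]
with $C_\theta$ finite. By the Cauchy--Schwarz and Young inequalities,
the last integral in \eqref{identity} is therefore at most
$C_\theta\tau^{2-\theta}\|G\|_{L^2L^\rho}^2$ in absolute value.
\end{proof}

\begin{lem}\label{split}
Let $n\ge3$, $1<\theta<2$ and $\theta\le\frac n2$. Let
$G\in L^2L^{\rho_\theta}$ and $z=DG$, and suppose that $z(T)\in L^2$.
Then for every $\tau>0$,
\begin{equation}\label{splitest}
\|z-z_\tau\|_{L^2L^{2^*}}+\tau^{-\frac12}\|z_\tau\|_{L^2L^2}
\lesssim\|z(T)\|_{L^2}+\tau^{\frac{1-\theta}2}\|G\|_{L^2L^{\rho_\theta}},
\end{equation}
with a constant depending only on $\theta$.
\end{lem}

\begin{proof}
Denote the right-hand side by $B$. The bound for $z_\tau$ is
\eqref{near}. For $h\ge\tau$, Lemma \ref{short} gives
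\[
\|z_{2h}-z_h\|_{L^2L^2}\lesssim h^{\frac12}B,\qquad
\|z_{2h}-z_h\|_{L^2L^{\rho_\theta'}}\lesssim
h^{1-\theta}\tau^{\frac{\theta-1}2}B .
\]
Since $\frac1{2^*}=(1-\frac1\theta)\frac12+\frac1\theta\frac1{\rho_\theta'}$,
H\"older's inequality yields
\[
\|z_{2h}-z_h\|_{L^2L^{2^*}}\lesssim(\tau/h)^{\frac{\theta-1}{2\theta}}B .
\]
Now sum over $h=2^j\tau$, $j\ge0$. On $[0,T]$ the differences
$z_{2h}-z_h$ add up to $z-z_\tau$.
\end{proof}

\begin{lem}[Linear uniqueness]\label{lin}
Let $3\le n\le d<\infty$, and let
$\theta_0,\theta\in(1,2)$ be at most $\frac n2$ and satisfy
\begin{equation}\label{gap}
\theta_0<\frac dn\,\theta .
\end{equation}
There is $\eps\in(0,1)$, depending only on $n,d,\theta_0,\theta$, with
the following property. Let $w=D(G_0+G)$, where $G_0\in L^1L^2$ and
$G\in L^2L^{\rho_{\theta_0}}$. Suppose that
$\sup_{0\le t\le T}\|w(t)\|_{L^2}<\infty$ and that
\[
|G_0|\le M|w|,\qquad|G|\le a^2|w|,\qquad
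\|a\|_{L^\infty L^n}\le\eps,\qquad\|a\|_{L^\infty L^d}\le\eps
\]
for some constant $M\ge0$ and some function $a\ge0$. Then $w=0$.
\end{lem}

\begin{proof}
The constants $C$ below, and those implicit in $\lesssim$, depend only
on $n,d,\theta_0,\theta$. Put
\[
A=(1+M)\sup_{0\le t\le T}\|w(t)\|_{L^2},\qquad
\Phi(\lambda)=\|\min\{a,\lambda\}w\|_{L^2L^2}\quad(\lambda\ge1).
\]
Note that $\Phi(\lambda)\le\lambda A<\infty$.

\emph{Step 1.} We show that for $\vartheta\in\{\theta_0,\theta\}$ and
$\lambda\ge1$,
\begin{equation}\label{basic}
\Phi(\lambda)\lesssim A+\lambda^{\vartheta-1}
\|G\one_{\{a>\lambda\}}\|_{L^2L^{\rho_\vartheta}} .
\end{equation}
We may assume that the right-hand side is finite. Write $w=y+z$, where
\[
y=D(G_0+G\one_{\{a\le\lambda\}}),\qquad z=D(G\one_{\{a>\lambda\}}).
\]
We have $|G|\one_{\{a\le\lambda\}}\le a\min\{a,\lambda\}|w|$ and
$\frac1{2_*}=\frac1n+\frac12$. So \eqref{str} gives
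\[
\|y(T)\|_{L^2}+\|y\|_{L^2L^{2^*}}\lesssim A+\eps\Phi(\lambda).
\]
In particular $z(T)=w(T)-y(T)$ belongs to $L^2$, and
$\|z(T)\|_{L^2}\lesssim A+\eps\Phi(\lambda)$. Take $\tau=\lambda^{-2}$.
H\"older's inequality with $\frac12=\frac1n+\frac1{2^*}$ and Lemma
\ref{split} give
\begin{align*}
\Phi(\lambda)&\le\eps\|y+z-z_\tau\|_{L^2L^{2^*}}
+\lambda\|z_\tau\|_{L^2L^2}\\
&\lesssim A+\eps\Phi(\lambda)+\lambda^{\vartheta-1}
\|G\one_{\{a>\lambda\}}\|_{L^2L^{\rho_\vartheta}} .
\end{align*}
For small $\eps$ this proves \eqref{basic}.

\emph{Step 2.} We show that $aw\in L^2L^2$. Put $\gamma=\theta_0-1$ and
$\kappa=\frac dn\theta-1$, so that $0<\gamma<\kappa$ and
$\kappa\ge\theta-1$. By \eqref{basic} with $\vartheta=\theta_0$, the
function $\lambda^{-\gamma}\Phi(\lambda)$ is bounded on $[1,\infty)$.
Hence
\[
\Psi_\delta=\sup_{\lambda\ge1}\frac{\Phi(\lambda)}{1+\delta\lambda^\gamma}
<\infty\qquad\text{for every }\delta>0 .
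\]
For $\nu>0$ we have $a^{n/\theta}\le\nu^{n/\theta-d}a^d$ on
$\{a>\nu\}$, and therefore
\[
\|a\one_{\{a>\nu\}}\|_{L^\infty L^{n/\theta}}\le\eps\nu^{-\kappa}.
\]
On the set $\{2^{j-1}\lambda<a\le2^j\lambda\}$ we have
$|G|\le a\min\{a,2^j\lambda\}|w|$. By H\"older's inequality,
\[
\|G\one_{\{a>\lambda\}}\|_{L^2L^{\rho_\theta}}
\le\eps\sum_{j\ge1}(2^{j-1}\lambda)^{-\kappa}\Phi(2^j\lambda).
\]
Inserting this in \eqref{basic} with $\vartheta=\theta$, we obtain
\[
\Phi(\lambda)\lesssim A+\eps\sum_{j\ge1}2^{-j\kappa}\Phi(2^j\lambda),
\qquad\lambda\ge1 .
\]
Now $\Phi(2^j\lambda)\le2^{j\gamma}(1+\delta\lambda^\gamma)\Psi_\delta$
and $\gamma<\kappa$. It follows that $\Psi_\delta\le CA+C\eps\Psi_\delta$,
and so $\Psi_\delta\le2CA$ if $C\eps\le\frac12$. Letting first
$\delta\to0$ and then $\lambda\to\infty$, we find
$\|aw\|_{L^2L^2}\le2CA$.

\emph{Step 3.} By Step 2, $G\in L^2L^{2_*}$, so $w\in L^2L^{2^*}$ by
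\eqref{str}. For $0<T_1\le T$ let
\[
X=\sup_{0\le t\le T_1}\|w(t)\|_{L^2}+\|w\|_{L^2(0,T_1;L^{2^*})}<\infty .
\]
By \eqref{str} and H\"older's inequality, $X\le C_n(MT_1+\eps^2)X$. We
may assume that $C_n\eps^2\le\frac14$. Then $w=0$ on $[0,T_1]$ whenever
$C_nMT_1\le\frac14$. Finitely many repetitions of this step give $w=0$
on $[0,T]$.
\end{proof}

\section{The proof of Theorem \ref{sub}}

We first collect some facts which use only \eqref{range}. Let
$u,v\in L^\infty(0,T;\dot H^s)$ be solutions of \eqref{NLS}, in the
sense of distributions, with the same initial value. Put
\[
w=u-v,\qquad U=|u|+|v|,\qquad F=ic\,(|u|^\alpha u-|v|^\alpha v),
\]
and
\[
p=\frac{2n}{n-2s},\qquad m=\frac p{1+\alpha},\qquad
\mu=n\Big(\frac1m-\frac12\Big)=\frac{(n-2s)\alpha}2-s .
\]
Condition \eqref{range} says that $1\le m\le2$. Thus
$0\le\mu\le\frac n2$ and $m=\rho_\mu$. By Sobolev's embedding,
$U\in L^\infty L^p$. With $C_0=(1+\alpha)|c|$ we have
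\begin{equation}\label{point}
|F|\le C_0U^\alpha|w|\le C_0U^{1+\alpha},
\end{equation}
so $F\in L^\infty L^m$. Duhamel's formula reads $w=DF$, and in
particular $w\in C([0,T];H^{-n})$. The $H^{-n}$ norm controls the $L^2$
norm of $\hat w(t)$ on $\{|\xi|\le1\}$, and the $\dot H^s$ norm controls
it on $\{|\xi|>1\}$. Therefore
\begin{equation}\label{mass}
\sup_{0\le t\le T}\|w(t)\|_{L^2}<\infty .
\end{equation}
Here the bound passes from almost every $t$ to every $t$ by continuity
in $H^{-n}$ and weak compactness in $L^2$.

Finally, for $K\ge1$ we set
\begin{equation}\label{choice}
\begin{gathered}
G_0=F\one_{\{U\le K\}},\qquad G=F\one_{\{U>K\}},\\
M=C_0K^\alpha,\qquad a=(C_0U^\alpha)^{\frac12}\one_{\{U>K\}} .
\end{gathered}
\end{equation}
Then $w=D(G_0+G)$, $|G_0|\le M|w|$ and $|G|\le a^2|w|$. By \eqref{mass},
$G_0\in L^1L^2$.

\subsection{The case of $n\ge3$}
Since $\alpha<\frac4{n-2s}$, we have $\mu<2$ and $n<\frac{2p}\alpha$.
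Choose
\[
\theta_0=\theta=\max\Big\{\mu,\frac32\Big\},\qquad n<d<\frac{2p}\alpha .
\]
These numbers are allowed in Lemma \ref{lin}. As $\rho_\theta\le m$ and
$K\ge1$, \eqref{point} gives $|G|^{\rho_\theta}\le C_0^{\rho_\theta}U^p$,
so that $G\in L^\infty L^{\rho_{\theta_0}}$. For $r=n$ and for $r=d$,
\[
\|a\|_{L^\infty L^r}^r\le C_0^{\frac r2}K^{\frac{r\alpha}2-p}
\|U\|_{L^\infty L^p}^p\longrightarrow0\qquad(K\to\infty).
\]
The number $\eps$ in Lemma \ref{lin} does not depend on $M$. So the
lemma applies for large $K$, and $w=0$.

\subsection{The case of $n=2$}
Here \eqref{str} is not available, but Lemma \ref{short} and
\eqref{disp} suffice. Constants may now depend on $u$ and $v$. Since
$0<\alpha\le p-1$, we can define $q\in(2,\infty)$ by
$1-\frac2q=\frac\alpha p$. We claim that $w\in L^2L^q$.

If $q\le p$, this follows from \eqref{mass} and $w\in L^\infty L^p$.
Suppose that $q>p$. Then $\frac1{m'}=\frac2q-\frac1p<\frac1q$, so
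$\frac1q=\frac{1-\eta}2+\frac\eta{m'}$ for some $\eta\in(0,1)$. As
$\mu\le1$, Lemma \ref{short} applies to $w=DF$ with $\rho=m$ and any
$\theta\in(1,2)$. For $0<\tau\le1$ it gives
$\|w_\tau\|_{L^2L^2}\lesssim\tau^{1-\theta/2}$ and, by H\"older's
inequality,
\[
\|w_\tau-w_{\tau/2}\|_{L^2L^q}\lesssim
\tau^{(1-\eta)(1-\frac\theta2)-\eta(\theta-1)} .
\]
Fix $\theta$ so close to $1$ that this exponent is positive. On $[0,T]$
we have $w=\sum_{j\ge0}(w_{2^{-j}}-w_{2^{-j-1}})$ in $L^2L^2$, and the
series converges absolutely in $L^2L^q$. This proves the claim.

Since $\frac1{q'}=\frac\alpha p+\frac1q$, \eqref{point} gives
$\|F(t)\|_{L^{q'}}\lesssim\|w(t)\|_{L^q}$. By \eqref{disp},
\[
\|w(t)\|_{L^q}\lesssim\int_0^t(t-t')^{\frac2q-1}\|w(t')\|_{L^q}\,dt' .
\]
Young's inequality yields
$\|w\|_{L^2(0,T_1;L^q)}\le CT_1^{2/q}\|w\|_{L^2(0,T_1;L^q)}$ for
$T_1\le T$. Thus $w=0$ on $[0,T_1]$ if $CT_1^{2/q}<1$, and by repetition
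$w=0$ on $[0,T]$. Theorem \ref{sub} is proved. \qed

\section{The proof of Theorem \ref{crit}}

Let $u,v\in C([0,T];\dot H^s)$ be two solutions with the same initial
value. Since \eqref{range} holds, we may use the notation of Section 3
and \eqref{point}--\eqref{choice}. Now $\frac{2p}\alpha=n$ and
$\mu=2-s$, and the assumptions on $n$ and $s$ give
$1<\mu<\min\{2,\frac n2\}$. Choose
\[
d=n,\qquad\theta_0=\mu<\theta<\min\Big\{2,\frac n2\Big\}.
\]
Then \eqref{gap} holds, and $G\in L^\infty L^m=L^\infty L^{\rho_{\theta_0}}$.
Moreover,
\[
\|a(t)\|_{L^n}^n=C_0^{\frac n2}\int_{\{U(t)>K\}}U(t)^p\,dx
\le C_0^{\frac n2}\big\|(2U(t)-K)_+\big\|_{L^p}^p .
\]
As $U\in C([0,T];L^p)$, the right-hand side is continuous in $t$. It
decreases to $0$ as $K\to\infty$, and the convergence is uniform on
$[0,T]$ by Dini's theorem. Hence Lemma \ref{lin} applies for large $K$,
and $u=v$. \qed

\begin{thebibliography}{99}

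\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger
operator with singular complex potentials}, J. Math. Pures Appl.
\textbf{58} (1979), 137--151.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations},
Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CW} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem
for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear
Anal. \textbf{14} (1990), 807--836.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and
T. Tao, \emph{Global well-posedness and scattering for the
energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of
Math. \textbf{167} (2008), 767--865.

\bibitem{Foschi} D. Foschi, \emph{Inhomogeneous Strichartz estimates},
J. Hyperbolic Differ. Equ. \textbf{2} (2005), 1--24.

\bibitem{FT} G. Furioli and E. Terraneo, \emph{Besov spaces and
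unconditional well-posedness for the nonlinear Schr\"odinger equation in
$\dot H^s(\R^n)$}, Commun. Contemp. Math. \textbf{5} (2003), 349--367.

\bibitem{Goldberg} M. Goldberg, \emph{The Helmholtz equation with $L^p$
data and Bochner--Riesz multipliers}, Math. Res. Lett. \textbf{23}
(2016); arXiv:1502.02066.

\bibitem{HF} Z. Han and D. Fang, \emph{On the unconditional uniqueness
for NLS in $\dot H^s$}, SIAM J. Math. Anal. \textbf{45} (2013),
1505--1526; arXiv:1203.3624.

\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations, II.
$H^s$-solutions and unconditional well-posedness}, J. Anal. Math.
\textbf{67} (1995), 281--306.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates},
Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{LX} J. Lu and Y. Xu, \emph{Unconditional uniqueness of solution
for $\dot H^{s_c}$ critical NLS in high dimensions}, J. Math. Anal.
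Appl. \textbf{436} (2016).

\bibitem{LZ} Y. Luo and J. Zheng, \emph{Unconditional uniqueness for the
cubic nonlinear Schr\"odinger equation in $\dot H^{1/2}(\R^3)$},
arXiv:2610.06501.

\bibitem{Rogers} K. M. Rogers, \emph{Unconditional well-posedness for
subcritical NLS in $H^s$}, C. R. Math. Acad. Sci. Paris \textbf{345}
(2007), 395--398.

\bibitem{Tao} T. Tao, \emph{A (concentration-)compact attractor for
high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial
Differ. Equ. \textbf{4} (2007), 1--53.

\bibitem{Vilela} M. C. Vilela, \emph{Inhomogeneous Strichartz estimates
for the Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{359}
(2007), 2123--2136.

\bibitem{WT} Y. Y. S. Win and Y. Tsutsumi, \emph{Unconditional
uniqueness of solution for the Cauchy problem of the nonlinear
Schr\"odinger equation}, Hokkaido Math. J. \textbf{37} (2008), 839--859.

\end{thebibliography}

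\end{document}
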